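# Boundary Harnack principle of finite rank for $\Delta+\Delta^{\alpha/2}$ in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$ and $\alpha\in(0,2)$, and let $z$ be a boundary point of an arbitrary bounded open set $D\subset\mathbb R^d$. We show that functions which are harmonic for $\Delta+\Delta^{\alpha/2}$ near $z$, and vanish on $D^c$ near $z$, have only finitely many linearly independent boundary decay profiles. There are at most $4$ when $d=2$, at most $5$ when $d=3$, and at most $7$ in every dimension. The first two bounds are attained for every $\alpha$. The part of the Martin boundary lying over $z$ is contained in a simplex whose number of vertices obeys the same bounds. A finite bound independent of $D$ also holds when $\Delta$ is replaced by a divergence form operator with measurable coefficients.

## 1. Introduction

The sum of a Brownian motion and an independent symmetric $\alpha$-stable process is the basic example of a Markov process that both diffuses and jumps. Its generator is $\Delta+\Delta^{\alpha/2}$. The two summands behave very differently near a rough boundary, and this paper asks how the sum behaves when the boundary has no regularity at all.

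For $\Delta$ in a Lipschitz domain, the boundary Harnack principle (BHP) implies that ratios of positive harmonic functions vanishing on a portion of the boundary have limits there. It also identifies the Martin boundary with the Euclidean one. In a John domain each boundary point carries finitely many minimal harmonic functions, their number depending on the domain [AHL]. In a general open set there may be infinitely many, as a union of disjoint sectors with a common vertex shows. For $\Delta^{\alpha/2}$, in contrast, Bogdan, Kulczycki and Kwaśnicki [BKK1] proved that in every open set the ratios have limits and there is one Martin point over each boundary point.

For $\Delta+\Delta^{\alpha/2}$, Chen, Kim, Song and Vondraček [CKSV] established the scale invariant BHP in $C^{1,1}$ open sets. The Martin boundary of such sets was identified, for a larger class of processes, in [KSV]. Chen and Wang [CW1] proved the scale invariant BHP in Lipschitz domains with interior cones of angle larger than $\arccos(1/\sqrt d)$, and showed that it fails in narrower cones. Liang and Zhang [LZ] recently compared solutions with classical harmonic functions under the corresponding restriction on the slope.

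In arbitrary open sets a BHP without scale invariance is known. It is due to Bogdan, Kumagai and Kwaśnicki [BKK2], and to Chen and Wang [CW2] for measurable coefficients. It makes positive harmonic functions comparable to the mean exit time, but does not determine their asymptotics. Juszczyszyn and Kwaśnicki [JK] extended the results of [BKK1] to many jump processes and showed by example that boundary limits can fail once a diffusion part is present. To our knowledge, no substitute for these limits, and no description of the Martin boundary, has been available in general open sets.

We show that the limits can fail in only finitely many ways, with a bound that does not depend on the set.

Let $d\geq 2$, $\alpha\in(0,2)$ and $\Lambda\ge1$. We consider the Dirichlet form
$$
\mathcal E(u,v)=\int A\nabla u\cdot\nabla v\,dx+\frac12\iint (u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy .
$$
Here $A(x)$ is symmetric and measurable, $J$ is symmetric and continuous off the diagonal, and
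$$
\Lambda^{-1}I\le A\le\Lambda I,\qquad \Lambda^{-1}\le |x-y|^{d+\alpha}J(x,y)\le\Lambda .
$$
This covers $\Delta+b\Delta^{\alpha/2}$ for every $b>0$.

Let $D$ be a bounded open set, and put $W_0:=W_0^{1,2}(D)$, with functions extended by zero. Let $G$ denote the Green operator and the Green function of $D$. The mean exit time from $D$ is $s:=G1$.

A function $v$ is *harmonic* in an open set $O$ if $v\in W^{1,2}_{\rm loc}(O)$, $\int|v|(1+|x|)^{-d-\alpha}dx<\infty$, and $\mathcal E(v,\psi)=0$ for all $\psi\in C_c^\infty(O)$. See [C] for the equivalence with the mean value property.

For $z\in\partial D$, let $\mathcal N_z$ be the space of functions $v$ with the following property: for some ball $B$ centred at $z$, $v$ is harmonic in $D\cap B$, and $\eta v\in W_0$ for all $\eta\in C_c^\infty(B)$. Caccioppoli's inequality for $(v-\varepsilon)^+$ shows that $\mathcal N_z$ contains the functions considered in [CKSV], namely the nonnegative harmonic functions that vanish continuously on $D^c\cap B$.

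When $A=I$, put
$$
N:=4\ \ (d=2),\qquad N:=5\ \ (d=3),\qquad N:=7\ \ (d\ge4).
$$
For general $A$, let $N=N(d,\Lambda)$ be the integer provided by Lemma 3.1.

**Theorem 1.1 (BHP of finite rank).** *Let $D$ be any bounded open set and $z\in\partial D$. There are $n\le N$ and continuous functions $\pi_1,\dots,\pi_n:D\to[0,1]$ with sum $1$ such that every $v\in\mathcal N_z$ satisfies*
$$
v(y)=s(y)\Big(\sum_{i=1}^n c_i\,\pi_i(y)+o(1)\Big)\qquad\text{as } D\ni y\to z, \tag{1.1}
$$
*with constants $c_i$ depending on $v$. If $v\ge0$ on $\mathbb R^d$ and $v$ is not a.e. zero, then also $\liminf_{y\to z}v(y)/s(y)>0$.*

Thus among any $N+1$ functions in $\mathcal N_z$, some nontrivial linear combination is $o(s)$. The case $n=1$ is the existence of boundary limits of ratios. Since $\mathcal N_z$ depends only on $D$ near $z$, the theorem applies to an unbounded set after intersecting it with a ball.

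We turn to the Martin boundary. A *singular harmonic function* is a nonnegative function that is harmonic in $D$ and zero on $D^c$. A nonzero one is *minimal* if its only singular harmonic minorants are its multiples. Let $\mathcal H_z$ be the cone of singular harmonic functions $u$ *with pole at $z$*, meaning that $\eta u\in W_0$ for all $\eta\in C_c^\infty(\mathbb R^d\setminus\{z\})$.

The measures $k_y:=s(y)^{-1}G(x,y)\,dx$ are probability measures on $\overline D$. Their weak limit points as $y\to z$ are the *Martin limits at $z$*. Following [BKK1], call $z$ *inaccessible* if $\int s(y)J(y,z)\,dy<\infty$. In that case the Poisson kernel $P_z:=G(J(\cdot,z))$ is integrable.

**Theorem 1.2 (Martin boundary).** *Let $D$ be any bounded open set.*

*(i) Every minimal harmonic function has exactly one pole $z\in\partial D$. Up to constant factors, at most $N$ of them have a given pole $z$, and at most $N-1$ if $z$ is inaccessible. Every element of $\mathcal H_z$ is a unique nonnegative combination of these.*

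*(ii) The Martin limits at $z$ lie in a simplex with at most $N$ vertices. The vertices are the minimal harmonic functions with pole $z$ and, if $z$ is inaccessible, the measure $P_z\,dx+\delta_z$, each normalized to have mass one.*

**Theorem 1.3 (Sharpness).** *Let $A=I$. Put $N_*=4$ if $d=2$ and $N_*=5$ if $d\ge3$. For every $\alpha$ and $J$ there is a bounded open set $D$ with $0\in\partial D$ which has $N_*$ linearly independent Martin limits at $0$. For this set, (1.1) cannot hold with $n<N_*$.*

So our constants are optimal for $d=2,3$. For $d\ge4$ we show only that the optimal constant lies between $5$ and $7$.

The constants have the following origin. Because of the jumps, a singular harmonic function must be integrable. In a cone where the positive classical harmonic function has degree $\beta$, the singular one has degree $2-d-\beta$, and it is integrable exactly when $\beta<2$. Only $N-1$ disjoint cones can be this wide on average.

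To exploit this we use Carleman's method [Ca], in the form developed in [FH] and [ACF] for functions with disjoint supports. It does not apply directly. The conditioned process may cross a range of scales in one jump, and the corresponding harmonic function then occupies no room at those scales. We show that at each small scale at most one of our functions can do this, which accounts for the extra vertex. The exceptional function may change infinitely often. We therefore use a Carleman product that omits one factor, and prove that the omitted factor can be exchanged without loss. No classical BHP is used.

Section 2 contains estimates for a single subharmonic function. Section 3 bounds the number of subharmonic functions with disjoint supports. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

Throughout,
$$
a:=2-\alpha,\qquad q:=(d-2)/2,\qquad B_r:=B(0,r),\qquad \mathbb S:=\partial B_1 .
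$$
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the scale. Such constants may depend on $D$, and in Section 3 on the finitely many functions under consideration.

## 2. Estimates for subharmonic functions near a pole

We use three standard facts.

**(F1)** Harmonic functions are continuous. For bounded $\varphi$, the function $G\varphi$ is bounded and continuous in $D$, and $s>0$ in $D$. See [CK], [GK].

**(F2)** Let $0\le u\in L^1(\mathbb R^d)\cap W^{1,2}_{\rm loc}(D)$ and $\varphi\ge0$. If $\mathcal E(u,\psi)\ge\int\varphi\psi$ for all nonnegative $\psi\in W_0$ with compact support in $D$, then $u\ge G\varphi$. This is the weak maximum principle applied on an exhaustion of $D$.

**(F3)** Every singular harmonic function is excessive, hence an increasing limit of potentials $G\varphi_m$ with bounded $\varphi_m\ge0$ [BG]. Every minimal one with integral $1$ is the limit, against $C_c(D)$, of $k_{y_m}$ along a sequence that leaves all compact subsets of $D$ [KW].

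**Lemma 2.1.** *Let $B=B(x_0,r)$ with $r\le1$, and let $K\geq0$. Let $0\le f\in L^1(\mathbb R^d)$ satisfy $\eta f\in W_0$ for all $\eta\in C_c^\infty(2B)$. Suppose $\mathcal E(f,\psi)\le K\int\psi$ for all nonnegative $\psi\in W_0$ with compact support in $2B$. Then*
$$
\|f\|_{L^2(B)}+r\|\nabla f\|_{L^2(B)}\lesssim r^{d/2}\Theta,
$$
*where*
$$
\Theta:=r^{-d}\int_{2B}f+r^2K+r^2\int_{(2B)^c}\frac{f(y)\,dy}{|y-x_0|^{d+\alpha}} .
$$

**Proof.** Take $x_0=0$. Let $r\le\rho<\rho'\le3r/2$ and $\delta=(\rho'-\rho)/r$. Choose a cutoff $\eta$ equal to $1$ on $B_\rho$, supported in $B_{(\rho+\rho')/2}$, with $|\nabla\eta|\lesssim(\delta r)^{-1}$. We have
$$
\mathcal E(\eta f,\eta f)=\mathcal E(f,\eta^2f)+\int f^2A\nabla\eta\cdot\nabla\eta+\frac12\iint f(x)f(y)(\eta(x)-\eta(y))^2J .
$$
In the double integral, separate the pairs in $B_{\rho'}\times B_{\rho'}$ from the others. This gives
$$
\|\nabla(\eta f)\|_2^2\lesssim(\delta r)^{-2}\|f\|^2_{L^2(B_{\rho'})}+\delta^{-d-\alpha}r^{d-2}\Theta^2. \tag{2.1}
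$$
Apply Nash's inequality $\|w\|_2^2\le\varepsilon^2\|\nabla w\|_2^2+C\varepsilon^{-d}\|w\|_1^2$ to $w=\eta f$, with $\varepsilon$ a small multiple of $\delta r$. We get
$$
\|f\|^2_{L^2(B_\rho)}\le\tfrac12\|f\|^2_{L^2(B_{\rho'})}+C\delta^{-d-\alpha}r^d\Theta^2 .
$$
The usual iteration yields $\|f\|^2_{L^2(B_{5r/4})}\lesssim r^d\Theta^2$. The gradient bound then follows from (2.1). $\square$

From now on $z=0$. Let $\mathcal F$ be the space of $f\in L^1(\mathbb R^d)$ that vanish off $D$ and satisfy $\eta f\in W_0$ for all $\eta\in C_c^\infty(\mathbb R^d\setminus\{0\})$. A *test function* is an element of $W_0$ that vanishes near $0$.

For $f\in\mathcal F$ and a test function $\psi$, the integrals in $\mathcal E(f,\psi)$ converge absolutely. By density, $\mathcal E(u,\psi)=0$ for $u\in\mathcal H_0$. We call $f\in\mathcal F$ *subharmonic* if $f\ge0$ and $\mathcal E(f,\psi)\le0$ for all nonnegative test functions $\psi$.

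For $0<r\le1$ and $f\ge0$, put $j_r(x):=(r+|x|)^{-d-\alpha}$ and
$$
M_f(r):=r^{d+\alpha}\int fj_r,\qquad \Phi(r):=\int sj_r,\qquad p_f(r):=M_f(r)\Phi(r).
$$
The function $M_f$ is increasing and tends to $0$ as $r\to0$. The function $\Phi$ is decreasing and positive, with $\Phi(r/2)\le2^{d+\alpha}\Phi(r)$. It is bounded exactly when $0$ is inaccessible. Informally, $p_f(r)$ measures the chance that the conditioned process crosses the scale $r$ by a jump.

Let $A_r:=\{r/4<|x|<4r\}$, and put
$$
m_f(r):=\int_{r/8<|x|<8r}f,\qquad [f]_r:=r^{-d/2}\big(\|f\|_{L^2(A_r)}+r\|\nabla f\|_{L^2(A_r)}\big).
$$
Cover $A_r$ by balls of radius $r/16$. Lemma 2.1 gives, for subharmonic $f$,
$$
[f]_r\lesssim r^{-d}\big(m_f(r)+r^aM_f(r)\big)\lesssim r^{-d}M_f(r), \tag{2.2}
$$
and it also gives
$$
[s]_r\lesssim r^{-d}\int_{B_{8r}}s+r^2\Phi(r)\lesssim r^\alpha\Phi(r). \tag{2.3}
$$

The next lemma shows that the positive and negative parts of a harmonic function cannot both have large $p$ at a small scale.

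**Lemma 2.2.** *Let $u,v\in\mathcal H_0$ and $w=u-v$. Then $w^+$ and $w^-$ are subharmonic, and*
$$
\lim_{r\to0}\min\{p_{w^+}(r),\,p_{w^-}(r)\}=0 .
$$

**Proof.** Let $h_\varepsilon$ be the convex function with $h_\varepsilon(0)=0$ and $h_\varepsilon'(\tau)=\min\{1,\tau^+/\varepsilon\}$. Put
$$
b_\varepsilon(x,y):=h_\varepsilon(w(y))-h_\varepsilon(w(x))-h_\varepsilon'(w(x))(w(y)-w(x))\ge0 .
$$
For a bounded test function $\psi\ge0$, direct expansion gives
$$
0=\mathcal E(w,\psi h'_\varepsilon(w))\ge\mathcal E(h_\varepsilon(w),\psi)+\iint\psi(x)b_\varepsilon(x,y)J(x,y)\,dx\,dy .
$$
As $\varepsilon\to0$, $b_\varepsilon(x,y)$ tends to $w^-(y)$ if $w(x)>0$, and to $w^+(y)$ otherwise. Fatou's lemma, followed by truncation of $\psi$, shows that for all nonnegative test functions
$$
\mathcal E(w^+,\psi)\le-\int Q\psi,\qquad Q(x):=\min_{\pm}\int w^\pm(y)J(x,y)\,dy .
$$
So $w^+$ is subharmonic, and by symmetry so is $w^-$.

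Now (F2), applied to $u\wedge v=u-w^+$, gives $GQ\le u\wedge v$. Hence $\int sQ=\int GQ<\infty$. Since $J(x,y)\gtrsim r^{d+\alpha}j_r(x)j_r(y)$, we have
$$
\min_\pm M_{w^\pm}(r)\,j_r(x)\lesssim Q(x)\qquad\text{for all } r\le1 .
$$
The left side tends to $0$ as $r\to0$ for each $x\ne0$. Multiply by $s$, integrate, and use dominated convergence. $\square$

**Lemma 2.3.** *Let $f$ be subharmonic and $r\le1$. Let $F\subset(r,2r)$ be a Borel set with $|F|\ge r/2$. Then*
$$
\int_{|x|>2r}f\lesssim r^{-1}\int_{|x|\in F}\big(f|\nabla s|+s|\nabla f|\big)\,dx+p_f(r).
$$

**Proof.** Let $\chi(x)=|F\cap(0,|x|)|/|F|$. Then $\mathcal E(\chi f,s)=\int\chi f$ and $\mathcal E(f,\chi s)\le0$. Subtracting,
$$
\int\chi f\le\int A\nabla\chi\cdot(f\nabla s-s\nabla f)+\frac12\iint(\chi(x)-\chi(y))\big(f(y)s(x)-f(x)s(y)\big)J .
$$
The first term has the required bound.

In the double integral, consider first the pairs with $|x-y|<r/4$. Use $|\chi(x)-\chi(y)|\le2|x-y|/r$ and
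$$
|f(y)s(x)-f(x)s(y)|\le s(x)|f(y)-f(x)|+f(x)|s(x)-s(y)| .
$$
These pairs contribute at most $Cr^{d-\alpha}[f]_r[s]_r$, which is $\lesssim p_f(r)$ by (2.2) and (2.3).

If $|x-y|\ge r/4$ and $\chi(x)\ne\chi(y)$, one of the two points lies in $B_{2r}$. Then $J(x,y)\lesssim r^{d+\alpha}j_r(x)j_r(y)$, so these pairs also contribute at most $Cp_f(r)$. $\square$

We now pass to cylindrical coordinates. For subharmonic $f$, $r=e^{-t}$ and $\omega\in\mathbb S$, put $g(t,\omega):=r^qf(r\omega)$, and
$$
H(t):=\int_{\mathbb S}g^2,\qquad e(t):=\int_{\mathbb S}\big(g_t^2+|\nabla_\omega g|^2+q^2g^2\big),
$$
$$
E(t):=\int_{-\infty}^te(\tau)\,d\tau,\qquad Y(t):=(E(t)+H(t))^{1/2}.
$$
A change of variables gives
$$
\int_{|x|>r}|\nabla f|^2=E(t)+qH(t),\qquad -\int_{\partial B_r}f\,\partial_rf=qH(t)+\int_{\mathbb S}gg_t . \tag{2.4}
$$
The following two quantities scale like a mass:
$$
V_f(r):=r^{q+2}E(t)^{1/2},\qquad \widetilde V_f(r):=r^{q+2}Y(t).
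$$
For $\tau\le t$ we have
$$
H(\tau)^{1/2}\le H(t)^{1/2}+\big((t-\tau)E(t)\big)^{1/2}. \tag{2.5}
$$
Integrating (2.5) and using (2.4), we obtain
$$
r^{d+\alpha}\int_{|x|>r}\frac{f(x)\,dx}{|x|^{d+\alpha}}+r^{d/2}\Big(\|f\|_{L^2(B_{2r}\setminus B_r)}+r\|\nabla f\|_{L^2(B_{2r}\setminus B_r)}\Big)\lesssim\widetilde V_f(r). \tag{2.6}
$$

For nonzero $\phi\in W^{1,2}(\mathbb S)$, let
$$
\mu(\phi):=\Big(q^2+\frac{\int_{\mathbb S}|\nabla\phi|^2}{\int_{\mathbb S}\phi^2}\Big)^{1/2},
$$
and put $\mu(0):=\infty$. Set $\kappa:=1$ if $A=I$, and $\kappa:=1/(3\Lambda^2)$ otherwise. Here is the nonlocal form of Carleman's inequality.

**Lemma 2.4.** *Let $f$ be subharmonic. There is a function $\sigma\ge0$ with*
$$
\int_t^{t+\log2}\sigma(\tau)\,d\tau\lesssim r^{-\alpha-q}M_f(r),\qquad r=e^{-t}\le1, \tag{2.7}
$$
*such that, for a.e. $t>0$ and every finite $\hat\mu\in[0,\mu(g(t,\cdot))]$,*
$$
E'(t)\ge2\kappa\hat\mu\,\big(E(t)-\sigma(t)Y(t)\big). \tag{2.8}
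$$
*Moreover,*
$$
V_f(r)\lesssim m_f(r)+r^aM_f(r). \tag{2.9}
$$

**Proof.** Define
$$
\mathcal R(\rho):=\int_{|x|>\rho}\int_{|y|\le\rho}f(x)\,(f(y)-f(x))^+J(x,y)\,dy\,dx .
$$
We first claim that $\Lambda\mathcal R(e^{-\tau})\le\sigma(\tau)Y(\tau)$ for some $\sigma$ satisfying (2.7). Write $\rho=e^{-\tau}$.

If $|y|\le\rho<|x|$ and $|x-y|\ge\rho/8$, then $J(x,y)\lesssim|x|^{-d-\alpha}$. By (2.6), these pairs contribute at most $C\rho^{-\alpha-q}M_f(\rho)Y(\tau)$.

For the other pairs write $y=x+h$, so that $|h|<\rho/8$ and $\rho<|x|\le\rho+|h|$. By (2.5), $\|f\|_{L^2(\partial B_\varrho)}\lesssim\rho^{1/2}Y(\tau)$ for $\rho<\varrho<2\rho$. Hence these pairs contribute at most $CY(\tau)\sigma_1(\tau)$, where
$$
\sigma_1(\tau):=\rho^{1/2}\int_{|h|<\rho/8}|h|^{-d-\alpha}\int_\rho^{\rho+|h|}\|f(\cdot+h)-f\|_{L^2(\partial B_\varrho)}\,d\varrho\,dh .
$$
Integrate over $\rho\in(r/2,r)$. For fixed $\varrho$ and $h$, the relevant values of $\rho$ fill an interval of length at most $|h|$. By the Cauchy–Schwarz inequality in $\varrho$ and (2.2),
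$$
\int_t^{t+\log2}\sigma_1\lesssim\int_{|h|<r}|h|^{2-d-\alpha}dh\;\|\nabla f\|_{L^2(A_r)}\lesssim r^{a+q}[f]_r\lesssim r^{-\alpha-q}M_f(r).
$$
This proves the claim.

Next test the inequality for $f$ with $\zeta f$, where $\zeta(x)=\int_0^{|x|}\zeta'(\rho)\,d\rho$ and $\zeta'\ge0$ is bounded with compact support in $(0,1)$. Write $\zeta=\int\mathbf 1_{\{|x|>\rho\}}\zeta'(\rho)\,d\rho$. For each $\rho$, the pairs with both points outside $B_\rho$ contribute a nonnegative amount to the nonlocal term. So that term is at least $-\int\mathcal R\zeta'$. Since $\zeta'$ is arbitrary, for a.e. $\rho<1$,
$$
\int_{|x|>\rho}A\nabla f\cdot\nabla f\le-\int_{\partial B_\rho}f\,A\nabla f\cdot\frac{x}{|x|}+\mathcal R(\rho).
$$

If $A=I$, then (2.4) turns this into $E\le\int_{\mathbb S}gg_t+\sigma Y$. Also
$$
2\hat\mu\int_{\mathbb S}gg_t\le\int_{\mathbb S}g_t^2+\hat\mu^2H\le e=E' ,
$$
and (2.8) follows. For general $A$ we get instead
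$$
E\le\Lambda^2(2He)^{1/2}+\sigma Y, \tag{2.10}
$$
and (2.8) follows from $\hat\mu^2H\le e$.

Finally, (2.10) holds in both cases. Integrate it over $[t,t+\log2]$, and put $b^2:=\int_t^{t+\log2}(e+H)\lesssim r^{2q}[f]_r^2$. On this interval $E\ge E(t)$ and $Y\lesssim E(t)^{1/2}+b$. Therefore
$$
E(t)\lesssim b^2+r^{-\alpha-q}M_f(r)\big(E(t)^{1/2}+b\big).
$$
This gives $V_f(r)\lesssim r^d[f]_r+r^aM_f(r)$, and (2.9) follows from (2.2). $\square$

## 3. Subharmonic functions with disjoint supports

Call an integer $n\ge3$ *admissible* if
$$
\kappa\sum_{i=1}^n\mu(\phi_i)\ge n(q+2) \tag{3.1}
$$
for all $\phi_1,\dots,\phi_n\in W^{1,2}(\mathbb S)$ with $\phi_i\phi_j=0$ for $i\ne j$.

Put $\beta_i:=\mu(\phi_i)-q$, so that $\beta_i(\beta_i+d-2)$ is the Rayleigh quotient of $\phi_i$. When $A=I$, (3.1) says that the $\beta_i$ have average at least $2$. The Gaussian reduction in the next proof is due to Beckner, Kenig and Pipher; see [CS, Chapter 12].

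**Lemma 3.1.** *If $A=I$, then $4$ is admissible for $d=2$, $5$ is admissible for $d=3$, and $7$ is admissible for every $d$. For general $A$ there is an admissible integer $N(d,\Lambda)$.*

**Proof.** We may assume that no $\phi_i$ is zero. Let $v_i$ be the normalized measure of $\{\phi_i\ne0\}$, so that $\sum v_i\le1$.

*Dimension two.* Wirtinger's inequality gives $\beta_i\ge1/(2v_i)$. Hence $\sum_{i=1}^4\beta_i\ge8$.

*Dimension three.* By the spherical Faber–Krahn inequality [S], $\beta_i$ is at least the exponent $\beta$ of the cap of radius $\theta(v_i)$, where $\theta(v):=\arccos(1-2v)$. For a cap of radius $\theta$, the number $(\beta+\frac12)^2$ is the first eigenvalue of $-\partial_x^2-(4\sin^2x)^{-1}$ on $(0,\theta)$.

On $(0,\pi/2]$ we have $\sin^{-2}x-x^{-2}<0.6$. Comparison with Bessel's operator gives $(\beta+\frac12)^2\ge j_0^2/\theta^2-0.15$ for $\theta\le\pi/2$, where $j_0>2.404$ is the first zero of $J_0$. Since $j_0/\theta\ge1.53$, it follows that
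$$
\beta_i\ge\frac{j_0}{\theta(v_i)}-0.55\qquad\text{if }v_i\le\tfrac12 .
$$
The right side is convex and decreasing in $v_i\in(0,\frac12]$. It exceeds $2$ at $\frac15$ and exceeds $\frac52$ at $\frac18$, because $\theta(\frac15)<0.93$ and $\theta(\frac18)<0.73$.

If all five $v_i$ are at most $\frac12$, Jensen's inequality gives $\sum\beta_i\ge10$. Otherwise four of them have average less than $\frac18$, and these four already give $\sum\beta_i\ge10$.

*Any dimension.* Let $\lambda(h)$ be the first Dirichlet eigenvalue of $-\partial_x^2+x\partial_x$ on $(h,\infty)$. It is increasing and tends to infinity. It is convex, since the operator is conjugate to a Schrödinger operator with convex potential [K]. The eigenfunctions $x$ and $x^2-1$ give $\lambda(0)=1$ and $\lambda(1)=2$. Let $h(v)$ be defined by the condition that $(h(v),\infty)$ has standard Gaussian measure $v$.

Polar coordinates show that $|x|^{\beta_i}\phi_i(x/|x|)$ has Gaussian Rayleigh quotient exactly $\beta_i$. The Gaussian Faber–Krahn inequality [E] states that half-spaces minimize the first eigenvalue among sets of given Gaussian measure. Thus
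$$
\beta_i\ge\lambda(h(v_i)). \tag{3.2}
$$
The function $\lambda\circ h$ is convex and decreasing on $(0,\frac12]$. We have $h(\frac17)>1$ and $h(\frac1{12})>\frac43$, and convexity gives $\lambda(\frac43)\ge\frac73$.

If all seven $v_i$ are at most $\frac12$, then $\sum\beta_i\ge7\lambda(1)=14$. Otherwise six of them have average less than $\frac1{12}$, and $\sum\beta_i\ge6\cdot\frac73=14$.

*General $A$.* At least half of the $v_i$ are at most $2/n$. By (3.2), $\sum\mu(\phi_i)\ge\frac n2\lambda(h(2/n))$. This gives (3.1) for large $n$. $\square$

The next proposition is the main step of the paper. Its proof uses only the admissibility of $N$.

**Proposition 3.2.** *Let $f_1,\dots,f_m$ be nonzero subharmonic functions such that, for $i\ne j$,*
$$
f_if_j=0\qquad\text{and}\qquad\lim_{r\to0}\min\{p_{f_i}(r),p_{f_j}(r)\}=0. \tag{3.3}
$$
*Then $m\le N$. If $p_{f_i}(r)\to0$ for every $i$, then $m\le N-1$.*

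**Proof.** Suppose that $m=N+1$, or that $m=N$ and every $p_{f_i}$ tends to $0$. We attach the index $i$ to all quantities associated with $f_i$.

*Step 1: Consequences of small $p_i$.* By Lemma 2.3 there is $\varepsilon_0>0$ with the following property. If $r$ is small and $p_i(r)\le\varepsilon_0$, then
$$
1\lesssim r^{-1}\int_{|x|\in F}\big(f_i|\nabla s|+s|\nabla f_i|\big)\qquad\text{for all } F\subset(r,2r)\text{ with } |F|\ge r/2. \tag{3.4}
$$

We claim that, for every $i$ and all large $t$,
$$
H_i(t)\lesssim E_i(t),\qquad\text{and hence}\qquad Y_i\lesssim E_i^{1/2},\quad\widetilde V_i\lesssim V_i . \tag{3.5}
$$
For $d\ge3$ this follows from $H_i'\le e_i/q$.

Let $d=2$. Since $m\ge3$, (3.3) provides $j\ne i$ with $p_j(r)\le\varepsilon_0$. Recall that $\nabla f_j=0$ a.e. on $\{f_j=0\}$. So (3.4) shows that $f_j$ is nonzero on a set of circles whose radii fill at least half of $(r,2r)$. On almost every such circle $f_i$ has a zero, and there $H_i\le4e_i$ by Wirtinger's inequality. Thus $H_i(\tau)\lesssim E_i(t)$ for some $\tau\in[t-\log2,t]$. Since $|H_i(t)^{1/2}-H_i(\tau)^{1/2}|\le E_i(t)^{1/2}$, the claim follows.

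Now let $r_k=2^{-k}$. Write $\Phi_k,\ M_{i,k},\ p_{i,k},\ V_{i,k}$ for the values at $r_k$, and put
$$
\delta_k:=\Phi_{k+1}/\Phi_k-1\in[0,2^{d+\alpha}].
$$
The definition of $\Phi$ gives $\Phi_{k+1}-\Phi_k\gtrsim r_k^{-d-\alpha}\int_{B_{8r_k}}s$. Hence, by (2.3),
$$
[s]_{r_k}\lesssim r_k^\alpha\,\Phi_k\,(\delta_k+r_k^a).
$$
Insert this, (2.6) and (3.5) into (3.4), with $F=(r_k,2r_k)$. For large $k$ with $p_{i,k}\le\varepsilon_0$ we obtain $1\lesssim r_k^{-a}V_{i,k}\Phi_k(\delta_k+r_k^a)$. In particular $V_{i,k}>0$, and
$$
\frac{r_k^aM_{i,k}}{V_{i,k}}\lesssim p_{i,k}\,(\delta_k+r_k^a). \tag{3.6}
$$

*Step 2: An almost monotone product.* Put
$$
Z_{i,k}:=V_{i,k}\Phi_k,\qquad \hat\mu_i(t):=\min\{\mu(g_i(t,\cdot)),\,N(q+2)/\kappa\}.
$$
Inequality (3.1) remains valid for the truncated values $\hat\mu_i$, because one truncated term already supplies its right side.

Let $k$ be large and $p_{i,k}\le\varepsilon_0$. Divide (2.8) by $2E_i$ and integrate over $[k\log2,(k+1)\log2]$. Using (3.5), the monotonicity of $E_i$, (2.7) and (3.6), we find
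$$
\log\frac{Z_{i,k+1}}{Z_{i,k}}\ge\int_{k\log2}^{(k+1)\log2}(\kappa\hat\mu_i-q-2)\,dt+\log(1+\delta_k)-Cp_{i,k}(\delta_k+r_k^a).
$$
The errors $p_{i,k}\delta_k$ need not be summable, but the growth of $\Phi$ absorbs them. Fix $\varepsilon\in(0,\varepsilon_0]$ such that $C\varepsilon\le1$ and $C\varepsilon\delta\le\log(1+\delta)$ for all $\delta\in[0,2^{d+\alpha}]$.

Let $I$ be a set of $N$ indices with $p_{i,k}\le\varepsilon$ for $i\in I$. Summing over $I$ and using (3.1),
$$
\prod_{i\in I}Z_{i,k+1}\ge e^{-Nr_k^a}\prod_{i\in I}Z_{i,k}>0. \tag{3.7}
$$

Suppose we can choose, for all large $k$, sets $I_k$ of $N$ indices such that
$$
p_{i,k}\le\varepsilon\quad(i\in I_k),\qquad\prod_{i\in I_k}Z_{i,k}\ge\prod_{i\in I_{k-1}}Z_{i,k}. \tag{3.8}
$$
Since $\sum r_k^a<\infty$, (3.7) then shows that $\prod_{i\in I_k}Z_{i,k}$ is bounded away from $0$. On the other hand, $Z_{i,k}\lesssim p_{i,k}$ by (2.9). So the product tends to $0$, by (3.3) and the first part of (3.8). This is a contradiction, and it remains only to construct the sets $I_k$.

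*Step 3: Exchanging the omitted index.* If some $N$ indices satisfy $p_{i,k}\le\varepsilon$ for all large $k$, take $I_k$ to be this set. This settles the case in which every $p_i$ tends to $0$.

Otherwise $m=N+1$, and $\max_ip_{i,k}>\varepsilon$ for infinitely many $k$. Let $\varepsilon'\in(0,\varepsilon)$ be a small number to be chosen. We consider only $k$ so large that at most one of the numbers $p_{i,k}$ exceeds $\varepsilon'$.

Let $S<T$ be consecutive values of $k$ with $\max_ip_{i,k}>\varepsilon$, say $p_{i,S}>\varepsilon$ and $p_{j,T}>\varepsilon$. If $i=j$, let $I_k$ omit this index for $S\le k\le T$.

If $i\ne j$, we claim that
$$
V_{i,l}\ge V_{j,l}\qquad\text{for some } l\in\{S+1,\dots,T\}. \tag{3.9}
$$
Given (3.9), let $I_k$ omit $i$ for $S\le k<l$, and omit $j$ for $l\le k\le T$. Then (3.8) holds.

Suppose that (3.9) fails. Split the integral defining $M_{i,S}$ into the parts over $B_{r_T}$, over the annuli $\{r_k<|x|<2r_k\}$ with $S<k\le T$, and over $B_{r_S}^c$. By (2.6) and (3.5),
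$$
M_{i,S}\lesssim M_{i,T}+\sum_{k=S+1}^TV_{i,k}\le M_{i,T}+\sum_{k>S}V_{j,k}.
$$
By (2.9), the bounded overlap of the annuli and the monotonicity of $M_j$,
$$
\sum_{k>S}V_{j,k}\lesssim\sum_{k>S}\big(m_j(r_k)+r_k^aM_{j,k}\big)\lesssim M_{j,S}.
$$
Multiply by $\Phi_S$, which is at most $\Phi_T$. We obtain
$$
\varepsilon<p_{i,S}\le C(p_{i,T}+p_{j,S})\le2C\varepsilon',
$$
with $C$ independent of $S$, $T$ and $\varepsilon'$. This is impossible when $\varepsilon'<\varepsilon/(2C)$. Thus (3.9) holds, and the proof is complete. $\square$

## 4. Martin boundary and boundary Harnack principle

A cone is *simplicial* if it is generated by finitely many linearly independent vectors.

**Lemma 4.1.** *(i) The cone $\mathcal H_0$ is simplicial. It has at most $N$ generators, and at most $N-1$ if $0$ is inaccessible.*

*(ii) Every singular harmonic minorant of an element of $\mathcal H_0$ belongs to $\mathcal H_0$. Hence the generators are exactly the minimal harmonic functions with pole $0$.*

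**Proof.** (i) We first show that $\mathcal L:=\mathcal H_0-\mathcal H_0$ is a vector lattice for the pointwise order. Let $w=u-v$ with $u,v\in\mathcal H_0$, and put $D_r:=D\setminus\overline B_r$. By the Lax–Milgram theorem there is $w_r\in W_0^{1,2}(D_r)$ such that $h_r:=w^++w_r$ satisfies $\mathcal E(h_r,\psi)=0$ for all $\psi\in W^{1,2}_0(D_r)$. Since $w^+$ is subharmonic, $w_r\ge0$.

If $u'\in\mathcal H_0$ and $u'\ge w^+$, testing with $(h_r-u')^+\in W_0^{1,2}(D_r)$ gives $h_r\le u'$. In particular $h_r\le u$. By Lemma 2.1, along a sequence $r\to0$ the functions $h_r$ converge weakly in $W^{1,2}_{\rm loc}(\mathbb R^d\setminus\{0\})$ and in $L^1$. The limit belongs to $\mathcal H_0$ and is the least upper bound of $w$ and $0$ in $\mathcal L$.

Let $u_1,\dots,u_m\in\mathcal H_0$ be nonzero and pairwise disjoint in this lattice. Put
$$
w_i:=u_i-\sum_{j\ne i}u_j,\qquad f_i:=w_i^+ .
$$
Lattice disjointness excludes $u_i\le\sum_{j\ne i}u_j$, so $f_i\ne0$. For $j\neq i$ we have $f_j\le w_i^-$. Lemma 2.2 therefore gives (3.3), and Proposition 3.2 gives $m\le N$. If $0$ is inaccessible, then $\Phi$ is bounded, so every $p_{f_i}$ tends to $0$ and $m\le N-1$.

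An Archimedean vector lattice with no infinite disjoint family is isomorphic to some $\mathbb R^n$ with the coordinatewise order [LuZ, §26]. This proves (i).

(ii) Let $h\le u\in\mathcal H_0$ be singular harmonic. By (F3), $G\varphi_m\uparrow h$ for some bounded $\varphi_m\ge0$. The functions $u-G\varphi_m$ are subharmonic and bounded by $u$. By Lemma 2.1 they are bounded in $W^{1,2}_{\rm loc}(\mathbb R^d\setminus\{0\})$. Hence $u-h\in\mathcal F$, and so $h\in\mathcal H_0$. $\square$

Let $\mathcal M_0$ be the cone of measures $U=u\,dx+c\,\delta_0$, with $0\le u\in\mathcal F$ and $c\ge0$, such that
$$
\mathcal E(u,\psi)=c\int J(0,y)\psi(y)\,dy\qquad\text{for all }\psi\in C_c^\infty(D). \tag{4.1}
$$

**Lemma 4.2.** *(i) If $0$ is inaccessible, then $\mathcal M_0=\mathcal H_0\oplus[0,\infty)(P_0\,dx+\delta_0)$. Otherwise $\mathcal M_0=\mathcal H_0$.*

*(ii) Every Martin limit at $0$ belongs to $\mathcal M_0$.*

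*(iii) For each $v\in\mathcal N_0$ there is a linear functional $\ell_v$ on the span of $\mathcal M_0$ such that $v(y_m)/s(y_m)\to\ell_v(U)$ whenever $y_m\to0$ and $k_{y_m}\to U$.*

**Proof.** (i) By (F2), equation (4.1) implies $u\ge c\,G(J(0,\cdot))$. The integral of the right side is $c\int sJ(0,\cdot)$. So $c=0$ unless $0$ is inaccessible.

If $0$ is inaccessible, apply Lemma 2.1 to $G(J(0,\cdot)\wedge m)$ and let $m\to\infty$. This shows that $P_0\in\mathcal F$ and that $P_0$ satisfies (4.1) with $c=1$. Hence $u-cP_0\in\mathcal H_0$.

(ii), (iii) Let $y_m\to0$ and $k_{y_m}\to U$, and fix $v\in\mathcal N_0$. Let $\varphi_m$ be the indicator of a small ball around $y_m$, normalized so that $\int s\varphi_m=1$. By (F1), the balls can be taken so small that
$$
u_m\,dx\to U\quad\text{for } u_m:=G\varphi_m,\qquad\text{and}\qquad\int v\varphi_m-\frac{v(y_m)}{s(y_m)}\to0 .
$$
We have $\int u_m=1$. By Lemma 2.1, $U=u\,dx+c\,\delta_0$ with $u\in\mathcal F$, and $u_m\to u$ weakly in $W^{1,2}_{\rm loc}(\mathbb R^d\setminus\{0\})$.

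Suppose $w\in W_0$ has the following property: for some $\rho>0$ and some continuous function $\varphi_w$ on $B_\rho$,
$$
\mathcal E(w,\psi)=\int\varphi_w\psi\qquad\text{for all }\psi\in W_0\text{ with compact support in }B_\rho .
$$
Take $\xi\in C_c^\infty(B_\rho)$ equal to $1$ near $0$. Writing $u_m=(1-\xi)u_m+\xi u_m$, we get
$$
\int w\varphi_m=\mathcal E(w,u_m)\longrightarrow\mathcal E(w,(1-\xi)u)+\int\xi\varphi_w\,dU. \tag{4.2}
$$

First take $w\in C_c^\infty(D)$, for which $\varphi_w(x)=-\int w(y)J(x,y)\,dy$ near $0$. The left side of (4.2) is eventually zero, and (4.2) becomes (4.1). This proves (ii).

Next take $w=\eta v$, where $\eta$ is a cutoff equal to $1$ near $0$ and supported in the ball from the definition of $\mathcal N_0$. Then $\varphi_w(x)=\int(1-\eta(y))v(y)J(x,y)\,dy$ near $0$. The right side of (4.2) is linear in $U$ and defines $\ell_v$. $\square$

**Proof of Theorem 1.2.** Let $h$ be minimal with integral $1$, and let $y_m$ be the sequence in (F3). Passing to a subsequence, $y_m\to z\in\partial D$ and $k_{y_m}\to u\,dx+c\,\delta_z$, by Lemma 4.2. Then $u=h$, and $c=0$ because the total mass is $1$. Thus $h\in\mathcal H_z$, and $h$ is a Martin limit at $z$.

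A function in $\mathcal H_z\cap\mathcal H_{z'}$ with $z\ne z'$ belongs to $W_0$, and so vanishes. Hence the pole is unique. The remaining assertions follow from Lemmas 4.1 and 4.2. $\square$

**Proof of Theorem 1.1.** Let $U_1,\dots,U_n$, with $n\le N$, be the vertices of the simplex in Theorem 1.2. They are linearly independent probability measures. Choose $\varphi_1,\dots,\varphi_n\in C(\overline D)$ with $\int\varphi_j\,dU_i=\delta_{ij}$ and $\sum\varphi_j=1$. Put
$$
\pi_i:=\frac{(G\varphi_i)^+}{\sum_j(G\varphi_j)^+}.
$$
The denominator is at least $s$, so $\pi_i$ is continuous on $D$.

Every sequence in $D$ tending to $z$ has a subsequence along which $k_{y_m}\to\sum\theta_iU_i$, with $\theta_i\ge0$ and $\sum\theta_i=1$. Along it,
$$
\frac{G\varphi_i(y_m)}{s(y_m)}=\int\varphi_i\,dk_{y_m}\to\theta_i ,
$$
so $\pi_i(y_m)\to\theta_i$. Also $v(y_m)/s(y_m)\to\sum\theta_i\ell_v(U_i)$, by Lemma 4.2. This proves (1.1) with $c_i=\ell_v(U_i)$.

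Now let $v\ge0$ be nonzero. Choose $\rho$ so small that $v$ is harmonic in $D':=D\cap B(z,\rho)$ and has positive mass outside $B(z,\rho)$. Let $s'$ be the mean exit time from $D'$. For nonnegative $\psi$ with compact support in $D'$,
$$
\mathcal E(v\mathbf 1_{D'},\psi)=\int\psi(x)\int_{(D')^c}v(y)J(x,y)\,dy\,dx\gtrsim\int\psi .
$$
So $v\gtrsim s'$, by (F2). Applying (1.1) in $D'$ to the function $s-s'$ gives $s=O(s')$ near $z$. Hence $v\gtrsim s$ near $z$. $\square$

## 5. Sharpness of the bounds

In this section $A=I$ and $n:=N_*-1$. Write $\mathcal E=\mathcal E_0+\mathcal E_J$ for the decomposition into local and nonlocal parts.

**Proof of Theorem 1.3.**

*Step 1: The set $D$.* There are $\beta\in(\alpha,2)$ and disjoint open sets $\Omega_1,\dots,\Omega_n\subset\mathbb S$, each with first Dirichlet eigenvalue $\beta(\beta+d-2)$, whose closures do not cover $\mathbb S$.

For $d=2$, take three arcs of length slightly greater than $\pi/2$.

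For $d=3$, let $e_1,\dots,e_4\in\mathbb S$ be the vertices of a regular tetrahedron, and let $\theta_0=\arccos(1/\sqrt3)$. The angle between two vertices is $2\theta_0$. The cap of radius $\theta_0$ about $e_i$ has eigenfunction $3(\omega\cdot e_i)^2-1$, so its exponent is $2$. Let $\Omega_i$ consist of the points that are closer to $e_i$ than to the other vertices and within distance $\theta$ of $e_i$. For $\theta$ slightly larger than $\theta_0$, domain monotonicity shows that the common exponent is less than $2$ and close to $2$.

For $d\ge4$, multiply these three-dimensional cones by $\mathbb R^{d-3}$. This does not change the exponent.

Choose a further small cap $\Omega_0$, centred at a point $e_0$, at positive distance from the other sets, and with exponent at least $\beta$. Let $\Gamma_i$ be the cone over $\Omega_i$. Fix $c_0\in(0,\frac14)$ with $B(e_0,2c_0)\subset\Gamma_0$. For a small $R$, to be chosen, put
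$$
D:=\bigcup_{i=1}^n(\Gamma_i\cap B_R)\ \cup\bigcup_{k:\ 4^{-k}<R/2}O_k,\qquad O_k:=B(4^{-k}e_0,\,c_04^{-k}).
$$

*Step 2: Weighted estimates.* Let $\mu:=\beta+q$. The eigenvalue bound on each sphere gives Hardy's inequality
$$
\|\nabla f\|_2\ge\mu\,\big\||x|^{-1}f\big\|_2,\qquad f\in W_0 .
$$
Let $X_\gamma:=|x|^{-\gamma}W_0$, with norm $\|f\|_\gamma:=\|\nabla(|x|^\gamma f)\|_2$. Then
$$
\mathcal E_0(f,|x|^{2\gamma}f)\ge(1-\gamma^2/\mu^2)\|f\|_\gamma^2. \tag{5.1}
$$

We claim that if $|\gamma|,|\gamma'|<q+2$ and $\gamma'\le\gamma+a$, then
$$
|\mathcal E_J(f,\psi)|\le CR^{a+\gamma-\gamma'}\|f\|_{\gamma'}\|\psi\|_{-\gamma}, \tag{5.2}
$$
with $C$ independent of $R$. For dyadic $r$, write $r^q[f]_r=r^{-\gamma'}b_r$ and $r^q[\psi]_r=r^\gamma b'_r$. By Hardy's inequality, $\|b\|_{\ell^2}\lesssim\|f\|_{\gamma'}$ and $\|b'\|_{\ell^2}\lesssim\|\psi\|_{-\gamma}$. Only $r\le4R$ matter.

The pairs with $r\le|x|<2r$ and $|x-y|<|x|/4$ contribute at most $Cr^{a+\gamma-\gamma'}b_rb'_r$. For all other pairs, $J\lesssim(|x|\vee|y|)^{-d-\alpha}$, and we expand the product of differences. The terms $f(x)\psi(x)$ and $f(y)\psi(y)$ give the same bound as before. The mixed terms, with $f$ at scale $r$ and $\psi$ at scale $\rho$, give at most
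$$
Cr^{q+2-\gamma'}\rho^{q+2+\gamma}(r\vee\rho)^{-d-\alpha}b_rb'_\rho\le C\Big(\frac{r\wedge\rho}{r\vee\rho}\Big)^{\epsilon}(r\vee\rho)^{a+\gamma-\gamma'}b_rb'_\rho
$$
for some $\epsilon>0$. Summation proves (5.2).

Now fix $\gamma$ and $\gamma'$ with
$$
\max\{q+\alpha,\ \mu-a\}<\gamma<\mu<\gamma'<\min\{q+2,\ \gamma+a\}.
$$
By (5.1) and (5.2), we can choose $R$ so small that the form $(f,\psi)\mapsto\mathcal E(f,|x|^{\pm2\gamma}\psi)$ is bounded and coercive on $X_{\pm\gamma}$.

Since $X_\gamma\subset L^1$, the Lax–Milgram theorem gives a solution in $X_{-\gamma}\subset W_0$ of the equation $\mathcal E(f,\psi)=\int\psi$. This solution is $s$. Therefore
$$
\int_{A_r}s\,|x|^{-d-\alpha}dx\lesssim r^{\gamma-q-\alpha}.
$$
Summing over dyadic $r$ shows that $0$ is inaccessible.

*Step 3: Harmonic functions with pole at $0$.* For $1\le i\le n$, let $\phi_i\ge0$ be the first eigenfunction of $\Omega_i$, extended to be homogeneous of degree zero. On $\Gamma_i\cap B_R$ put
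$$
K_i:=\big(|x|^{-\beta-2q}-R^{-2\beta-2q}|x|^\beta\big)\phi_i,\qquad K_i^m:=\min\{K_i,\ m|x|^\beta\phi_i\},
$$
and extend both by zero. The functions $K_i^m\in W_0$ are classically superharmonic in $D$. They converge to $K_i$ in $X_{\gamma'}$, because $\gamma'>\mu$. No nontrivial combination of the $K_i$ lies in $X_\gamma$, because $\gamma<\mu$.

Let $w_i^m\in W_0$ solve $\mathcal E(w_i^m,\psi)=-\mathcal E_J(K_i^m,\psi)$ for all $\psi\in W_0$. Then
$$
\mathcal E(K_i^m+w_i^m,\psi)=\mathcal E_0(K_i^m,\psi)\ge0\qquad\text{for }\psi\ge0,
$$
so $K_i^m+w_i^m\ge0$. Coercivity and (5.2) give $\|w_i^m-w_i^l\|_\gamma\lesssim\|K_i^m-K_i^l\|_{\gamma'}$. Hence $w_i^m\to w_i$ in $X_\gamma$.

The functions $u_i:=K_i+w_i$ are nonnegative and harmonic in $D$, and they lie in $X_{\gamma'}\subset\mathcal F$. So they belong to $\mathcal H_0$. They are linearly independent modulo $X_\gamma$. Thus $\mathcal H_0$ has at least $n$ generators. By Lemma 4.1 and the proof of Theorem 1.2, each generator, normalized, is a Martin limit at $0$.

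*Step 4: One more Martin limit.* Let $\varphi\in C(\overline D)$ and $v=G\varphi$. On $O_k$ we have $v=G_{O_k}F_k$, where $G_{O_k}$ is the Green operator of $O_k$ and
$$
F_k(x):=\varphi(x)+\int_{D\setminus O_k}v(y)J(x,y)\,dy .
$$
For $x\in O_k$ and $y\in D\setminus O_k$ we have $|x-y|\gtrsim|y|$. Also $|v|\lesssim s$, and $0$ is inaccessible. By dominated convergence, uniformly on $O_k$,
$$
F_k\to\varphi(0)+\int vJ(0,\cdot)=\varphi(0)+\int\varphi P_0 .
$$
Apply this to $\varphi$ and to the constant $1$, and let $y_k$ be the centre of $O_k$. Then
$$
\int\varphi\,dk_{y_k}=\frac{v(y_k)}{s(y_k)}\longrightarrow\frac{\varphi(0)+\int\varphi P_0}{1+\int P_0}.
$$
So the normalization of $P_0\,dx+\delta_0$ is a Martin limit. We now have $N_*=n+1$ linearly independent Martin limits $U_1,\dots,U_{N_*}$.

Their restrictions to $\mathbb R^d\setminus\{0\}$ are still independent, because in (4.1) $u=0$ forces $c=0$. Hence there are continuous functions $\varphi_j$, vanishing near $0$, with $\int\varphi_j\,dU_i=\delta_{ij}$. The functions $G\varphi_1,\dots,G\varphi_{N_*}$ belong to $\mathcal N_0$, and no nontrivial combination of them is $o(s)$. Therefore (1.1) requires at least $N_*$ terms. $\square$
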